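\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\mainresult}[2]{\begin{center}\begin{minipage}[c]{0.9\linewidth}
\textbf{Main Result #1 (informal).} \textit{#2}\end{minipage}\end{center}}

\title{Efficient, Individually Rational and Budget-Balanced Mechanisms\\ without Obvious Manipulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A mechanism is \emph{not obviously manipulable} (NOM) if no lie improves an agent's best-case or worst-case utility. Known impossibility results for bilateral trade suggest that this relaxation of strategyproofness does not reconcile efficiency, individual rationality and budget balance.

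We prove a general possibility theorem. Every quasi-linear environment in which at least two agents have no isolated types admits a deterministic direct mechanism that is efficient, ex-post individually rational, exactly budget balanced and NOM. The theorem covers combinatorial exchanges and public goods, and it extends to exchange economies without quasi-linearity. Best cases are defined by suprema here, and need not be attained. We therefore also study finite domains, where they always are. If types are spaced at scale $\delta$, then NOM, individual rationality and the absence of subsidies cost only $O(\delta)$ in total welfare. With three or more agents, one can instead keep full efficiency and pay a total subsidy of $O(\delta)$. Both bounds are independent of the numbers of agents and outcomes, and both are tight up to constants.
\end{abstract}

\section{Introduction}

A designer would like a mechanism to choose an efficient outcome, leave no participant worse off, balance its budget and elicit the truth. Three classical results say that she cannot have all four. Efficient strategyproof mechanisms do not in general balance the budget \cite{GL}. For one buyer and one seller, even Bayesian incentive compatibility forces a subsidy or a loss of efficiency \cite{MS}. In exchange economies, strategyproofness is incompatible with Pareto efficiency and individual rationality \cite{Hurwicz,Serizawa}.

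Troyan and Morrill \cite{TM} proposed to guard only against those lies that an agent without contingent reasoning can recognise as profitable. These are the lies that improve her best case or her worst case, taken over the reports of the others. A mechanism with no such lies is not obviously manipulable (NOM). This notion has removed several impossibilities in matching, fair division and procurement, but budget-balanced trade has appeared to be an exception. It is shown in \cite{TM} that efficient, individually rational (IR), weakly budget balanced (WBB) bilateral trade is obviously manipulable. Archbold, de Keijzer and Ventre \cite{AKV} separate the best-case condition (BNOM) from the worst-case condition (WNOM). They give a WNOM mechanism for bilateral trade, and show that BNOM cannot be bought with any finite multiplicative subsidy. They name two-sided markets, combinatorial auctions and multidimensional domains as directions for further work.

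In this paper we determine what NOM costs in all of these settings at once. The known obstruction arises because two agents need the very same bid profile as their best case. We show that this is, in a quantitative sense, the only obstruction. Its cost is at most proportional to the spacing between types, and is zero when no type is isolated.

\bigbreak

\textbf{Our Contribution.}
Our mechanisms promise each agent a utility that depends only on her own bid. We choose these \emph{guarantees} to be jointly feasible and \emph{tight}, so that none can be raised. We show that every way of sharing the surplus left over is then WNOM. To obtain BNOM we give the whole leftover to one agent, the \emph{claimant}, and let the fine detail of the bids decide who she is.

\mainresult{1}{Every quasi-linear environment has an efficient, IR, exactly budget balanced WNOM mechanism. If at least two agents have no isolated types, then it has one that is NOM.}

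The hypothesis holds, for example, as soon as two agents have convex domains with more than one type, and ``two'' cannot be replaced by ``one''. There is no prior and no randomisation, and no assumption on the dimension of the types or on the feasible allocations. The argument does not depend on quasi-linearity either.

\mainresult{2}{Every exchange economy with continuous, strictly increasing utilities, in which at least two agents have no isolated types, has a Pareto efficient, IR and NOM mechanism.}

Main Result 1 applies to bilateral trade on $[0,1]^2$, so we should say how it fits with the earlier impossibilities. We define best and worst cases by suprema and infima, as do \cite{AKV,OS}. The definition in \cite{TM} uses maxima and minima, and the profile labellings of \cite{AKV} also presuppose that the extremes are attained. In our bilateral trade mechanism some best cases are only approached, and this cannot be avoided. One may therefore ask whether the possibility is an artefact of the continuum. Our third result shows that it is not. It concerns finite domains, on which the two definitions coincide. Call a finite domain \emph{$\delta$-fine} if each type has six others within distance $\delta$; a grid of step $\delta/6$ is an example.

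\mainresult{3}{On every $\delta$-fine domain there is a NOM, IR and WBB mechanism that loses at most $28\delta$ of welfare at each profile. With $n\ge3$ agents it is exactly budget balanced, and there is also an efficient, NOM and IR mechanism with subsidy at most $40\delta$. For every $n$, a loss or a subsidy of $\delta/12$ can be unavoidable.}

Incentives and individual rationality hold exactly in this result, and the bounds do not grow with $n$. Rounding every bid would lose order $n\delta$. We avoid this by rounding the bids of a whole group of agents jointly, at a total cost of $O(\delta)$. Two questions remain open for exactly two agents with finite domains: exact budget balance, and the subsidy needed for exact efficiency.

\bigbreak

\textbf{Related Work.}
The closest work is \cite{AKV}. Besides the results above, it characterises the IR, WBB and NOM mechanisms for bilateral trade by trading windows. Our Theorem~\ref{thm:wnom} extends its WNOM mechanism from bilateral trade to all environments. Positive results on NOM are known for particular problems, including cake-cutting \cite{OS}, indivisible goods \cite{PV}, allotment rules \cite{AB} and housing markets \cite{DIN}. With money, \cite{Wonka} designs auctions by reserving special profiles, called golden tickets and wooden spoons, for the best and worst cases of each bid. The same technique gives budget-feasible procurement mechanisms in \cite{KSTV}. We use this idea in Section~\ref{sec:finite}. Our difficulty is that these profiles must be self-financing, nearly efficient and compatible with each other in an arbitrary environment. We are not aware of an earlier general possibility theorem for NOM with a balanced budget.

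It is known that pessimistic agents are easier to incentivise. Thomson \cite{Thomson} studies maximin elicitation of preferences, de Castro and Yannelis \cite{CY} show that efficient allocations are incentive compatible under maximin preferences, and Wolitzky \cite{Wolitzky} treats bilateral trade with maxmin agents. Theorem~\ref{thm:wnom} is in this spirit. These works do not address best cases, which are the source of the impossibilities for NOM.

Several of our tools come from elsewhere. Tight guarantees are studied by Bogomolnaia and Moulin \cite{BM} as a fairness notion, and our construction of them is the usual conjugation step from multi-marginal optimal transport \cite{GS}. Incentives are verified by comparison with Groves mechanisms \cite{Groves}. Balancing the budget through one agent is familiar from strategyproof ``sink'' mechanisms \cite{NS}, which, unlike ours, ignore her valuation. Selecting an agent by a modular sum is a standard device in implementation theory \cite{Saijo}.

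\section{Preliminaries}
\label{sec:prelim}

There are $n\ge2$ agents, indexed by $[n]=\{1,\dots,n\}$. The set $O$ of outcomes is a compact metric space, for instance any finite set. A \emph{type} is a continuous function $t:O\to\R$, and agent $i$ has a non-empty domain $D_i$ of types. There is a status quo $o_0\in O$, and types are normalised so that $t(o_0)=0$. For $S\subseteq[n]$ let $D_S=\prod_{j\in S}D_j$, and write $D=D_{[n]}$ and $D_{-i}=D_{[n]\setminus\{i\}}$. For $x,x'\in D_S$ put
\[
x(o)=\sum_{j\in S}x_j(o),\qquad d(x,x')=\sum_{j\in S}\max_{o\in O}|x_j(o)-x'_j(o)|.
\]
All distances, and the notion of an isolated type, refer to $d$. The optimal welfare at a profile $z\in D$ is $W(z)=\max_o z(o)$. It is non-negative and $1$-Lipschitz. We write $\alpha^+=\max\{\alpha,0\}$.

A mechanism $M=(f,p)$ maps each profile $z$ to an outcome $f(z)$ and a payment $p_i(z)$ \emph{to} each agent $i$. If $i$ has type $t$, her utility is $t(M(z))=t(f(z))+p_i(z)$. We let $u_i(z)=z_i(M(z))$ be her utility according to her bid. Given $f$, the utilities $u_i$ determine the payments, and we often specify a mechanism in this way.

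The mechanism is \emph{IR} if $u_i(z)\ge0$ for all $i$ and $z$. Its \emph{welfare loss} at $z$ is $W(z)-z(f(z))$, and it is \emph{efficient} if this is always zero. Its \emph{subsidy} at $z$ is $\sum_ip_i(z)$. It is \emph{WBB} if the subsidy is never positive, and \emph{budget balanced} (BB) if the subsidy is always zero.

When an agent $i$ is fixed, $t\in D_i$ denotes her type, $b\in D_i$ her bid, and $s\in D_{-i}$ the bids of the others. The mechanism is \emph{BNOM} if \eqref{eq:bnom} holds for all $i,t,b$, \emph{WNOM} if \eqref{eq:wnom} does, and \emph{NOM} if both do:
\begin{align}
\sup_s t(M(t,s))&\ge\sup_s t(M(b,s)),\label{eq:bnom}\\
\inf_s t(M(t,s))&\ge\inf_s t(M(b,s)).\label{eq:wnom}
\end{align}

\section{Tight Guarantees}
\label{sec:guarantees}

Given functions $g_j$ for $j\in S$, we abbreviate $g(x)=\sum_{j\in S}g_j(x_j)$.

\begin{definition}[Tight split]
Let $V:\prod_{j\in S}X_j\to[0,\infty)$, where $S$ is finite and each $X_j$ is non-empty. A \emph{tight split} of $V$ is a family of functions $g_j:X_j\to[0,\infty)$ such that, for all $i\in S$ and $x_i\in X_i$,
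\begin{equation}
\label{eq:tight}
g_i(x_i)=\inf_{x_{-i}}\Big\{V(x_i,x_{-i})-\sum_{j\ne i}g_j(x_j)\Big\}.
\end{equation}
\end{definition}

A tight split satisfies $g(x)\le V(x)$ for all $x$. If $V$ is $1$-Lipschitz then so is each $g_i$, as an infimum of $1$-Lipschitz functions.

\begin{lemma}
\label{lem:split}
Every such $V$ has a tight split.
\end{lemma}

\begin{proof}
Start with every $g_j$ equal to zero, so that $g\le V$. Go through the indices $i$ once, replacing $g_i$ by the right-hand side of \eqref{eq:tight}. Since $g\le V$ before the step, $g_i$ does not decrease, and by construction $g\le V$ after it. Equation \eqref{eq:tight} holds for $i$ just after her step. Later steps can only lower its right-hand side, while $g\le V$ keeps that side at least $g_i$. So \eqref{eq:tight} continues to hold.
\end{proof}

The next lemma is the observation behind Groves mechanisms. We state it for a single profile.

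\begin{lemma}
\label{lem:groves}
Fix an agent $i$, a profile $(b,s)$ and $h\in\R$. Suppose that the outcome $o$ maximises welfare at $(b,s)$ and that $b(o)+p\le W(b,s)-h$. Then $t(o)+p\le W(t,s)-h$ for every type $t$.
\end{lemma}

\begin{proof}
We have $p\le s(o)-h$, and $t(o)+s(o)\le W(t,s)$.
\end{proof}

For a tight split $g$ of $W$, let
\[
G_i(t,s)=W(t,s)-g(s)
\]
be what remains for agent $i$ once the others receive their guarantees. Tightness says that $\inf_sG_i(t,s)=g_i(t)$.

\begin{theorem}
\label{thm:wnom}
Let $g$ be a tight split of $W$. Let $M$ be any efficient mechanism such that $u_i(z)\ge g_i(z_i)$ and $\sum_iu_i(z)=W(z)$ for all $i$ and $z$. Then $M$ is IR, BB and WNOM. If also
\begin{equation}
\label{eq:reach}
\sup_su_i(t,s)=\sup_sG_i(t,s)\qquad\text{for all $i$ and $t\in D_i$},
\end{equation}
then $M$ is NOM. In particular, every environment has an efficient, IR, BB and WNOM mechanism.
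\end{theorem}

\begin{proof}
IR and BB are immediate. The agents other than $i$ receive at least their guarantees, so $u_i(b,s)\le W(b,s)-g(s)$. By Lemma~\ref{lem:groves},
\[
t(M(b,s))\le G_i(t,s)\qquad\text{for all }t,b,s.
\]
Hence $\inf_st(M(b,s))\le g_i(t)\le\inf_su_i(t,s)$, which is WNOM. Taking suprema instead shows that \eqref{eq:reach} implies BNOM. Finally, utilities as in the statement exist because $g\le W$.
\end{proof}

We are thus free to divide the residual $W(z)-g(z)$ as we like, separately at each profile. The next section uses this freedom to obtain \eqref{eq:reach}.

\section{Domains without Isolated Types}
\label{sec:continuous}

\subsection{A residual claimant suffices}

We need a classical fact about resolvable spaces (see \cite{Hewitt}), and include its proof.

\begin{lemma}
\label{lem:dense}
A metric space $X$ without isolated points can be coloured with $\Z_n$ so that every colour is dense.
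\end{lemma}

\begin{proof}
For $k=1,2,\dots$ let $X_k$ be a maximal subset of $X\setminus(X_1\cup\dots\cup X_{k-1})$ whose points are at pairwise distance at least $1/k$. Every ball is infinite, and a small enough ball contains at most one point of each of $X_1,\dots,X_{k-1}$. So the complement of their union is dense. By maximality, every point of that complement is within $1/k$ of $X_k$. Hence every point of $X$ is within $2/k$ of $X_k$. Give $X_k$ the colour $k\bmod n$, and colour the remaining points arbitrarily.
\end{proof}

Suppose that $D_1$ and $D_2$ have no isolated types, and colour both in this way. The \emph{claimant} $\kappa(z)\in[n]$ is the sum of the colours of $z_1$ and $z_2$ modulo $n$. Every agent $i$ differs from at least one of agents $1$ and $2$, which gives the following property.
\begin{equation}
\label{eq:dense}
\text{For all $i$ and $t\in D_i$, the set $\{s:\kappa(t,s)=i\}$ is dense in $D_{-i}$.}
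\end{equation}

\begin{theorem}
\label{thm:main}
If at least two agents have no isolated types, then there is an efficient, IR, BB and NOM mechanism. Its outcome function can be any efficient $f$.
\end{theorem}

\begin{proof}
Let $g$ be a tight split of $W$. At profile $z$, give each agent $j\ne\kappa(z)$ utility $g_j(z_j)$, and give the claimant the rest of $W(z)$. This mechanism is of the form in Theorem~\ref{thm:wnom}. We have $u_i(t,s)\le G_i(t,s)$ for all $s$, with equality when $\kappa(t,s)=i$. The function $G_i(t,\cdot)$ is $2$-Lipschitz, so by \eqref{eq:dense} its supremum over those $s$ is its supremum over $D_{-i}$. Thus \eqref{eq:reach} holds.
\end{proof}

\begin{remark}
The construction in Lemma~\ref{lem:split} can start from any non-negative $g^0$ with $g^0(z)\le W(z)$ for all $z$, and then returns $g_i\ge g_i^0$. So IR can be strengthened to any feasible system of individual lower bounds, such as proportional shares.
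\end{remark}

\subsection{Bilateral trade revisited}

Let the buyer have value $v\in[0,1]$ and the seller cost $c\in[0,1]$. Then $W(v,c)=(v-c)^+$, and $g=0$ is a tight split. Here the choice of claimant can be very simple. Trade when $v\ge c$, at the price
\[
\begin{cases}
c&\text{if $c>0$ and either $v+c\le1$ or $v=1$,}\\
v&\text{otherwise.}
\end{cases}
\]
A buyer with $v>0$ pays $c$ for all sufficiently small $c>0$, so her best case is $v$. A seller with $c<1$ receives $v$ for all $v<1$ sufficiently close to $1$, so her best case is $1-c$. For $v=0$ and for $c=1$ the best case is $0$. Thus \eqref{eq:reach} holds, and the mechanism is efficient, IR, BB and NOM. The best cases are approached along whole intervals of opposing bids, so they do not depend on a set of measure zero.

They cannot all be attained. Consider any efficient, IR, WBB and BNOM mechanism. A buyer with value $1$ can get at least $1-\varepsilon$ by bidding $\varepsilon$ against cost $0$, so her truthful best case is $1$. The same holds for a seller with cost $0$. Utility $1$ is available only at the profile $(1,0)$, and only to one of them. This is the obstruction behind the impossibility in \cite{TM}. The mechanism above shows that the impossibility results of \cite{TM,AKV} do not hold on $[0,1]^2$ under \eqref{eq:bnom} and \eqref{eq:wnom} unless attainment is assumed.

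\begin{remark}
One agent without isolated types is not enough in Theorem~\ref{thm:main}. As in \cite{AKV}, give the seller two types, here $c\in\{0,1/2\}$, and let $v\in[0,1]$. Suppose a mechanism is efficient, IR, WBB and BNOM. By considering the bids $\varepsilon$ as above, a buyer with value $v>0$ has best case at least $v$. Since $W(v,1/2)<v$, she must take the whole surplus at $(v,0)$. A truthful seller with cost $0$ therefore always gets $0$. But she gets at least $1/2$ by bidding $1/2$ against $v=1$, contradicting BNOM.
\end{remark}

\subsection{Quasi-linearity is not needed}

In this subsection only, there are no separate payments. There is a compact metric space $X$ of alternatives with a status quo $x_0$. A type is a continuous function $t:X\to\R$ with $t(x_0)=0$, and a mechanism is a map $M:D\to X$. The distance $d$, IR and NOM are defined as before.

We say that the environment allows \emph{compensation} if the following holds for every profile $z$, agent $i$ and alternative $x$. If $z_j(x)\ge0$ for all $j$ and $z_i(x)>0$, then every neighbourhood of $x$ contains an $x'$ with $z_j(x')>z_j(x)$ for all $j\ne i$.

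Exchange economies with continuous, strictly increasing utilities have this property. There $X$ is the set of allocations of the total endowment, and $x_0$ is the initial allocation. An agent who prefers her bundle to her endowment holds a non-zero bundle, and can distribute a small fraction of it among the others.

\begin{theorem}
\label{thm:ntu}
Every such environment has a Pareto efficient, IR and WNOM mechanism. If it allows compensation and at least two agents have no isolated types, then it has one that is NOM.
\end{theorem}

\begin{proof}
Call a family $g_j:D_j\to[0,\infty)$ \emph{feasible} if for every profile $z$ some $x\in X$ satisfies $z_j(x)\ge g_j(z_j)$ for all $j$. For feasible $g$ define
\[
G_i(t,s)=\max\{t(x): x\in X,\ s_j(x)\ge g_j(s_j)\text{ for all }j\ne i\}.
\]
The maximum is over a non-empty compact set, and $G_i(t,s)\ge g_i(t)$.

Start from $g=0$, which is feasible, and for each $i$ in turn replace $g_i(t)$ by $\inf_sG_i(t,s)$. This does not decrease $g_i$. It preserves feasibility, as the maximiser defining $G_i(t,s)$ shows, and it can only decrease the other functions $G_j$. As in Lemma~\ref{lem:split}, we end with a feasible $g$ such that $g_i(t)=\inf_sG_i(t,s)$ for all $i$ and $t$. Each $G_i(\cdot,s)$ is $1$-Lipschitz, and hence so is $g_i$.

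Fix any map $\kappa:D\to[n]$. At profile $z$, consider the alternatives that meet the guarantees of all $j\ne\kappa(z)$. Keep those that are best for the claimant $\kappa(z)$, and among them let $M(z)$ maximise $\sum_jz_j(x)$. A Pareto improvement on $M(z)$ would also have been kept and would have a larger sum, so $M$ is Pareto efficient. By feasibility the claimant's guarantee is met as well, so $M$ is IR. Since $M(b,s)$ meets the guarantees of all agents other than $i$, we have $t(M(b,s))\le G_i(t,s)$. Taking infima over $s$ gives WNOM.

For the second statement, choose $\kappa$ satisfying \eqref{eq:dense}. It suffices to show that $\sup_{s'}t(M(t,s'))\ge G_i(t,s)$ for every $s$. By IR we may assume $G_i(t,s)>0$. Let $x$ attain $G_i(t,s)$ and let $\varepsilon>0$. Compensation gives an $x'$ with $t(x')>t(x)-\varepsilon$ and $s_j(x')>g_j(s_j)$ for all $j\ne i$. The latter inequalities persist for all $s'$ close to $s$, because each $g_j$ is Lipschitz. Choose such an $s'$ with $\kappa(t,s')=i$. Then
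\[
t(M(t,s'))=G_i(t,s')\ge t(x')>G_i(t,s)-\varepsilon.\qedhere
\]
\end{proof}

\section{Finite Domains}
\label{sec:finite}

We return to the quasi-linear model. On a finite domain, each type of each agent needs an actual profile at which her best case is realised.

\begin{definition}[Fine domain]
For $\delta>0$, the domain $D$ is \emph{$\delta$-fine} if it is finite and, for every $i$, every type in $D_i$ has at least six other types of $D_i$ within distance $\delta$.
\end{definition}

Fineness does not help strategyproof mechanisms. In bilateral trade, suppose a strategyproof, IR and WBB mechanism trades at both $(2/5,0)$ and $(1,3/5)$. Then each agent must get at least $3/5$ at $(1,0)$, which is impossible. So the loss is at least $2/5$ on any grid containing these values.

For NOM we will encode the role of a profile in small changes to the bids of a group of agents. A larger group has more ways to make such a change, and this keeps our bounds independent of $n$.

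\begin{lemma}
\label{lem:cells}
Let $D$ be $\delta$-fine and $\emptyset\ne S\subseteq[n]$. Then $D_S$ can be partitioned into \emph{cells} of size at least $6|S|+1$. Each cell contains a \emph{centre} within distance $2\delta$ of all its elements.
\end{lemma}

\begin{proof}
Choose a maximal set of centres at pairwise distance greater than $2\delta$, and assign each element of $D_S$ to a nearest centre. By maximality that centre is within $2\delta$. The cell of a centre contains the ball of radius $\delta$ around it. This ball contains the centre and at least $6|S|$ elements that differ from it in one coordinate.
\end{proof}

We write $\bar x$ for the centre of the cell containing $x$.

\subsection{Avoiding subsidies at a small loss of welfare}

\begin{theorem}
\label{thm:finite}
On every $\delta$-fine domain there is a NOM, IR and WBB mechanism whose welfare loss is at most $28\delta$ at every profile. If $n\ge3$ it is BB. If $n=2$ it retains at most $8\delta$ at any profile.
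\end{theorem}

The idea is to compute guarantees as though leaving the status quo incurred a fee of order $\delta$. The fee creates a reserve that pays for rounding errors and for moving best cases to distinct profiles. Some care is needed where the status quo is chosen, since there is no reserve there.

\begin{proof}
Put $r=2\delta$, $\gamma=4r$ and $\theta=12r$. Split the agents into groups $A$ and $B$ of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$, and write profiles as $z=(x,y)\in D_A\times D_B$. Everything we define for $A$ is defined symmetrically for $B$.

\medskip
\emph{Step 1: roles.}
Apply Lemma~\ref{lem:cells} to both groups. Every cell has at least $6\lfloor n/2\rfloor+1\ge2n$ elements. Colour $D_A$ and $D_B$ with $\Z_{2n}$ so that every colour appears in every cell. Identify $\Z_{2n}$ with $[n]\times\{\mathrm{worst},\mathrm{best}\}$ in any way. The \emph{role} of $(x,y)$ is the sum of the colours of $x$ and $y$, and the agent it names is the claimant. Any role can be obtained by moving only $x$, or only $y$, within its cell.

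\medskip
\emph{Step 2: guarantees.}
For a centre $a$ of $D_A$ and a centre $c$ of $D_B$, let $V(a,c)=(W(a,c)-\theta)^+$. Let $(v_A,v_B)$ be a tight split of this function of two variables. Whenever $W(a,c)\le\theta$, call both $a$ and $c$ \emph{idle}. In that case $v_A(a)=v_B(c)=0$. For $x\in D_A$ and a centre $c$ of $D_B$ define
\[
K(c)=\begin{cases}\theta+r&\text{if $c$ is idle,}\\ \theta+v_B(c)-r&\text{otherwise,}\end{cases}
\qquad m_A(x,c)=\big(W(x,c)-K(c)\big)^+.
\]
Recall that $|W(x,c)-W(\bar x,c)|\le r$. If $c$ is idle, this gives
\begin{equation}
\label{eq:idle}
m_A(x,c)\le V(\bar x,c).
\end{equation}
If $c$ is not idle, then $V(\bar x,c)=W(\bar x,c)-\theta$, and so
\begin{equation}
\label{eq:active}
0\le V(\bar x,c)-v_B(c)\le W(x,c)-K(c)\le V(\bar x,c)-v_B(c)+2r.
\end{equation}
In both cases $m_A(x,c)\le V(\bar x,c)-v_B(c)+2r$.

Let $(g_j)_{j\in A}$ be a tight split of $x\mapsto\min_cm_A(x,c)$. Each $g_j$ is $1$-Lipschitz, and
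\begin{equation}
\label{eq:group}
g(x)\le v_A(\bar x)+2r,\qquad\qquad g(x)=0\ \text{ if $\bar x$ is idle.}
\end{equation}
The first claim follows by minimising the bound on $m_A$ over $c$, since $v_A$ is tight. For the second, take $c$ with $W(\bar x,c)\le\theta$. This $c$ is idle, and \eqref{eq:idle} gives $m_A(x,c)=0$. By symmetry, \eqref{eq:group} also holds for $B$.

\medskip
\emph{Step 3: a base mechanism $M_0$.}
Consider a profile $z=(x,y)$ with claimant $i$, say $i\in A$, and let $c=\bar y$.

If $W(x,c)<K(c)$, call the profile \emph{closed}, and choose $o_0$ with no payments. Here $m_A(x,c)=0$, so $g(x)=0$. By \eqref{eq:active} the centre $c$ is idle, so $g(y)=0$ by \eqref{eq:group}. Thus all guarantees are met. The welfare loss is $W(z)\le W(x,c)+r<\theta+2r=28\delta$.

Otherwise call the profile \emph{open}, and choose an outcome $o$ that maximises welfare at $(x,c)$. Then $z(o)\ge W(x,c)-r\ge W(z)-2r$. Give the claimant utility
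\begin{equation}
\label{eq:claimant}
W(x,c)-K(c)-\sum_{j\in A\setminus\{i\}}g_j(x_j),
\end{equation}
which is at least $g_i(x_i)$ because $g(x)\le m_A(x,c)$. Give every other agent her guarantee. By \eqref{eq:group} for $B$, the amount left over is
\[
\sigma=z(o)-\big(W(x,c)-K(c)\big)-g(y)\ge K(c)-v_B(c)-3r\ge\theta-4r=2\gamma.
\]
If $n\ge3$, share $\sigma$ equally among the agents other than $i$. If $n=2$, give $\sigma-\gamma$ to the other agent and retain $\gamma$. In both cases, for each agent $k$, at least $\gamma$ of $\sigma$ does not go to $k$.

To record the consequences, define
\[
\varphi_j(o)=\max_{t\in D_j}\{t(o)-g_j(t)\},\qquad
O^*=\Big\{o:\sum_j\varphi_j(o)\ge2\gamma\Big\},\qquad
\pi_k(o)=\sum_{j\ne k}\varphi_j(o)-\gamma.
\]
The functions $\varphi_j$ are continuous, so $O^*$ is compact. At an open profile we have $z(o)-g(z)\ge\sigma\ge2\gamma$. The payment to $k$ is what the others pay minus what is retained, so it is at most $\sum_{j\ne k}(z_j(o)-g_j(z_j))-\gamma$. Therefore
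\begin{equation}
\label{eq:cap}
o\in O^*\qquad\text{and}\qquad p_k\le\pi_k(o)\quad\text{for every agent }k.
\end{equation}
For $t\in D_i$, let $\beta_i(t)$ be the maximum of $0$ and the values $t(o)+\pi_i(o)$ for $o\in O^*$. A type $t$ of agent $i$ gets at most $\beta_i(t)$ at any closed profile and at any profile satisfying \eqref{eq:cap}, whatever she bids. Since $M_0$ meets all guarantees, it follows that $\beta_i(t)\ge g_i(t)$.

\medskip
\emph{Step 4: tickets.}
For each $i$ and $t\in D_i$ with $\beta_i(t)>0$ we modify $M_0$ at one profile. Choose $o\in O^*$ with $t(o)+\pi_i(o)=\beta_i(t)$. For each $j\ne i$ choose $s_j$ attaining $\varphi_j(o)$. Starting from $(t,s)$, move the bids of the group not containing $i$ within their cell, so as to reach a profile $(t,s')$ with role $(i,\mathrm{best})$. Call this profile the \emph{ticket} of $(i,t)$. A ticket determines $i$ by its role and $t$ by its $i$th coordinate, so the tickets are distinct.

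Put $e_j=\varphi_j(o)-(s'_j(o)-g_j(s'_j))\ge0$ for $j\ne i$, and $e=\sum_{j\ne i}e_j$. Since $d(s,s')\le2r$ and each $g_j$ is $1$-Lipschitz, $e\le4r=\gamma$. At the ticket, choose the outcome $o$ and pay
\[
p_i=\pi_i(o),\qquad p_j=-\varphi_j(o)+e_j+\frac{\gamma-e}{n-1}\quad(j\ne i).
\]
These payments sum to zero. Agent $i$ gets $\beta_i(t)\ge g_i(t)$, and each $j\ne i$ gets at least $g_j(s'_j)$. Also $p_j\le\gamma-\varphi_j(o)\le\pi_j(o)$, where the second inequality is the condition $o\in O^*$. So \eqref{eq:cap} holds at the ticket too.

We now bound the loss at the ticket. If $(t,s')$ was closed under $M_0$, the new welfare is a sum of non-negative utilities, so the loss has not increased. If it was open, with outcome $o'\in O^*$, then
\[
t(o)+s'(o)-g(s')\ \ge\ t(o)+\pi_i(o)\ \ge\ t(o')+\pi_i(o')\ \ge\ t(o')+s'(o')-g(s')-\gamma.
\]
The loss is then at most $2r+\gamma=12\delta$.

Let $M$ be the resulting mechanism. It meets all guarantees, so it is IR, and it has the stated welfare and budget properties.

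\medskip
\emph{Step 5: incentives.}
Fix $i$, say in $A$, and $t,b\in D_i$. No bid gives type $t$ more than $\beta_i(t)$. Truthful bidding attains $\beta_i(t)$ at her ticket if $\beta_i(t)>0$, and at every profile if $\beta_i(t)=0$. So $M$ is BNOM.

Truthful bidding always gives at least $g_i(t)$. By tightness there are bids $x_{-i}$ of the rest of $A$ and a centre $c$ such that
\[
g_i(t)=m_A((t,x_{-i}),c)-\sum_{j\in A\setminus\{i\}}g_j(x_j).
\]
Choose $y$ in the cell of $c$ so that $(b,x_{-i},y)$ has role $(i,\mathrm{worst})$. This profile is not a ticket. If it is closed, type $t$ gets $0\le g_i(t)$. If it is open, apply Lemma~\ref{lem:groves} to the profile $(b,x_{-i},c)$, using \eqref{eq:claimant}. It shows that type $t$ gets at most
\[
W(t,x_{-i},c)-K(c)-\sum_{j\in A\setminus\{i\}}g_j(x_j)\le g_i(t).
\]
So $M$ is WNOM.
\end{proof}

\subsection{Keeping full efficiency with a small subsidy}

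With a third agent, the profiles reserved for an agent's best cases can be made independent of her own bid. This allows the outcome to be exactly efficient everywhere.

\begin{theorem}
\label{thm:subsidy}
Let $n\ge3$ and let $D$ be $\delta$-fine. For every efficient $f$ there are payments $p$ such that $(f,p)$ is NOM and IR, and its subsidy is at most $40\delta$ at every profile.
\end{theorem}

\begin{proof}
Split the agents into groups $N_1,N_2,N_3$ whose sizes differ by at most one, with indices taken modulo $3$. Apply Lemma~\ref{lem:cells} to each group. Colour $D_{N_{k+1}}$ with the set $\{0\}\cup N_k$ so that every colour appears in every cell. This is possible because $6|N_{k+1}|\ge|N_k|$. The bids of a group can then be given any of its colours by moving them a distance of at most $4\delta$.

For $i\in N_k$, let $Y_i\subseteq D_{-i}$ consist of the bids in which group $k+1$ has colour $i$ and group $k+2$ has colour $0$. At any profile $z$, at most one agent $i$ has $z_{-i}\in Y_i$. Indeed, two agents in $N_k$ require different colours of group $k+1$. An agent in $N_k$ and an agent in $N_{k+1}$ require different colours of group $k+2$.

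We define $1$-Lipschitz guarantees for $N_1$, $N_2$ and $N_3$ in this order, maintaining
\begin{equation}
\label{eq:stage}
\sum_{\ell\le k}g(z_{N_\ell})\le W(z)+8k\delta\qquad\text{for all }z\in D.
\end{equation}
This holds for $k=0$. At stage $k$, let $(g_j)_{j\in N_k}$ be a tight split of
\[
x\ \mapsto\ \min\Big\{W(z)+8(k-1)\delta-\sum_{\ell<k}g(z_{N_\ell})\ :\ z_{N_k}=x,\ z_{N_{k+1}}\text{ has colour }0\Big\}.
\]
This function is non-negative by \eqref{eq:stage} for $k-1$, and it is $1$-Lipschitz. Now $\sum_{\ell\le k}g(z_{N_\ell})\le W(z)+8(k-1)\delta$ whenever group $k+1$ has colour $0$. Moving that group to colour $0$ changes each side by at most $4\delta$, which proves \eqref{eq:stage} for $k$. Moreover, by tightness, each $i\in N_k$ has a function $h_i$ on $D_{-i}$ such that, for all $t\in D_i$,
\begin{equation}
\label{eq:spoon}
g_i(t)=\min\{W(t,s)-h_i(s)\ :\ s_{N_{k+1}}\text{ has colour }0\}.
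\end{equation}
None of the bids $s$ in this minimum lies in $Y_i$.

Define
\[
H_i(t,s)=W(t,s)-g(s)+\begin{cases}40\delta&\text{if }s\in Y_i,\\24\delta&\text{otherwise.}\end{cases}
\]
By \eqref{eq:stage} for $k=3$ we have $H_i(t,s)\ge g_i(t)$. Set $u_i(t,s)=H_i(t,s)$ if $s\in Y_i$, and $u_i(t,s)=g_i(t)$ otherwise. The mechanism is IR. At most one agent is in the first case at any profile, so $\sum_iu_i(z)\le W(z)+40\delta$. This is the bound on the subsidy.

Since $u_i\le H_i$, Lemma~\ref{lem:groves} gives $t(M(b,s))\le H_i(t,s)$. Any $s$ can be moved into $Y_i$ over a distance of at most $8\delta$, which lowers $W(t,s)-g(s)$ by at most $16\delta$. So the maximum of $H_i(t,\cdot)$ is attained on $Y_i$, where it equals the truthful utility. This proves BNOM.

Finally, let $s$ attain the minimum in \eqref{eq:spoon} for $t$. For any bid $b$ we have $u_i(b,s)=g_i(b)\le W(b,s)-h_i(s)$. By Lemma~\ref{lem:groves}, $t(M(b,s))\le W(t,s)-h_i(s)=g_i(t)$. Truthful bidding always gives at least $g_i(t)$, which proves WNOM.
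\end{proof}

\subsection{Both bounds are tight}

The following example is a public project for which every agent is pivotal. For $n=2$ it is an instance of bilateral trade.

\begin{theorem}
\label{thm:lower}
For every $n\ge2$ and $\delta>0$ there is a $\delta$-fine domain with two outcomes on which every IR and BNOM mechanism has, at some profile, a welfare loss or a subsidy of at least $\delta/12$.
\end{theorem}

\begin{proof}
Let $h=\delta/6$, and fix any integer $L\ge6$. There is one outcome besides $o_0$, the project. The types of agent $i$ are indexed by $k_i\in\{0,\dots,L\}$, and type $k_i$ values the project at $(L+\frac12)h/n-k_ih$. This domain is $\delta$-fine, and the welfare of the project is $(L+\frac12-\sum_ik_i)h$.

Suppose that the loss and the subsidy are always below $h/2$. The welfare of the project is an odd multiple of $h/2$, so the mechanism is efficient. If agent $i$ bids $L$ and the others bid $0$, the project is chosen. By IR for type $L$, type $0$ of agent $i$ would get at least $Lh$ from this bid. By BNOM she must therefore get at least $Lh$ at some profile with $k_i=0$.

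At any profile other than $(0,\dots,0)$ the optimal welfare is at most $(L-\frac12)h$. There, IR and the bound on the subsidy leave every agent with less than $Lh$. So all $n$ agents get at least $Lh$ at $(0,\dots,0)$. But their total utility at that profile is less than $(L+1)h\le nLh$, a contradiction.
\end{proof}

\section{Conclusions}

Efficiency, individual rationality and budget balance are compatible with NOM in every quasi-linear environment in which two agents have no isolated types, and the analogous statement holds for exchange economies. On $\delta$-fine domains, the worst-case cost of the conflict between them is $\Theta(\delta)$ for every number of agents. These results also show how permissive NOM is. In bilateral trade our mechanisms are necessarily discontinuous, and it would be interesting to characterise the environments that admit continuous ones.

For two agents with finite domains, we do not know whether the $8\delta$ retained in Theorem~\ref{thm:finite} can be returned to the agents, or whether Theorem~\ref{thm:subsidy} holds. We have also not addressed computation. When $g=0$ is a tight split, the mechanism of Theorem~\ref{thm:main} needs only the colours of two bids and one welfare maximisation. In general it needs a tight split, and the complexity of finding one in succinctly described environments remains to be understood.

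\begin{thebibliography}{99}

\bibitem{AKV} T. Archbold, B. de Keijzer and C. Ventre. Non-obvious manipulability for single-parameter agents and bilateral trade. arXiv:2202.06660, 2022. Conference version in \emph{AAMAS}, 2023.

\bibitem{Wonka} T. Archbold, B. de Keijzer and C. Ventre. Willy Wonka mechanisms. arXiv:2402.08314, 2024.

\bibitem{AB} R. P. Arribillaga and A. G. Bonifacio. Not obviously manipulable allotment rules. arXiv:2309.06546, 2023.

\bibitem{BM} A. Bogomolnaia and H. Moulin. Tight guarantees in the commons. arXiv:2406.14198, 2024.

\bibitem{CY} L. de Castro and N. C. Yannelis. Uncertainty, efficiency and incentive compatibility: Ambiguity solves the conflict between efficiency and incentive compatibility. \emph{Journal of Economic Theory}, 177, 2018.

\bibitem{KSTV} B. de Keijzer, G. Sch\"afer, A. Tsikiridis and C. Ventre. The effectiveness of golden tickets and wooden spoons for budget-feasible mechanisms. arXiv:2502.12306, 2025.

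\bibitem{DIN} R. Doi, K. Ikeda and K. Nakamura. Obvious group manipulations and top trading cycles. arXiv:2611.13469, 2026.

\bibitem{GS} W. Gangbo and A. \'Swi\k{e}ch. Optimal maps for the multidimensional Monge--Kantorovich problem. \emph{Communications on Pure and Applied Mathematics}, 51, 1998.

\bibitem{GL} J. R. Green and J.-J. Laffont. \emph{Incentives in Public Decision-Making}. North-Holland, 1979.

\bibitem{Groves} T. Groves. Incentives in teams. \emph{Econometrica}, 41, 1973.

\bibitem{Hewitt} E. Hewitt. A problem of set-theoretic topology. \emph{Duke Mathematical Journal}, 10, 1943.

\bibitem{Hurwicz} L. Hurwicz. On informationally decentralized systems. In \emph{Decision and Organization}. North-Holland, 1972.

\bibitem{MS} R. B. Myerson and M. A. Satterthwaite. Efficient mechanisms for bilateral trading. \emph{Journal of Economic Theory}, 29, 1983.

\bibitem{NS} S. Nath and T. Sandholm. Efficiency and budget balance in general quasi-linear domains. arXiv:1610.01443, 2016.

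\bibitem{OS} J. Ortega and E. Segal-Halevi. Obvious manipulations in cake-cutting. arXiv:1908.02988, 2019.

\bibitem{PV} A. Psomas and P. Verma. Fair and efficient allocations without obvious manipulations. arXiv:2206.11143, 2022.

\bibitem{Saijo} T. Saijo. Strategy space reduction in Maskin's theorem: Sufficient conditions for Nash implementation. \emph{Econometrica}, 56, 1988.

\bibitem{Serizawa} S. Serizawa. Inefficiency of strategy-proof rules for pure exchange economies. \emph{Journal of Economic Theory}, 106, 2002.

\bibitem{Thomson} W. Thomson. Maximin strategies and elicitation of preferences. In \emph{Aggregation and Revelation of Preferences}. North-Holland, 1979.

\bibitem{TM} P. Troyan and T. Morrill. Obvious manipulations. \emph{Journal of Economic Theory}, 185, 2020.

\bibitem{Wolitzky} A. Wolitzky. Mechanism design with maxmin agents: Theory and an application to bilateral trade. \emph{Theoretical Economics}, 11, 2016.

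\end{thebibliography}

\end{document}
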